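\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\on}{\mathfrak{o}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\U}{{\rm U}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\DY}{{\rm DY}}
\newcommand{\DYt}{\widetilde{\rm DY}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Vcr}{\mathcal{V}_{\rm crit}}
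\newcommand{\vac}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ndo}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sy}{sym}

\begin{document}

\title[Quantum Feigin--Frenkel center in all types]{Quantum Feigin--Frenkel center associated with rational $R$-matrix in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the center of the vacuum module over the double Yangian of an arbitrary simple Lie algebra. At the critical level it is an $h$-adically completed polynomial algebra whose classical limit is the entire Feigin--Frenkel center, and it is isomorphic to the joint kernel of the deformed screening operators. At all other levels it is trivial. For the $h$-adic quantum vertex algebras of Butorac, Jing and Ko\v{z}i\'{c} we give closed formulae for the generators, which settles types $C$ and $D$. Finally, we determine the center of the completed double Yangian in every type and at every level.
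\end{abstract}

\maketitle
\allowdisplaybreaks

\section*{Introduction}

By a theorem of B. Feigin and E. Frenkel \cite{FF}, the center of the universal affine vertex algebra of a simple Lie algebra $\g$ at the critical level is an algebra of differential polynomials in $\operatorname{rank}\g$ variables. P. Etingof and D. Kazhdan \cite{EK} quantized the affine vertex algebra in type $A$. In the rational case their quantum vertex algebra is the vacuum module over the double Yangian, and N. Jing, S. Ko\v{z}i\'{c}, A. Molev and F. Yang \cite{JKMY} showed that the whole Feigin--Frenkel center survives the quantization. M. Butorac, N. Jing and S. Ko\v{z}i\'{c} \cite{BJK} constructed the corresponding $h$-adic quantum vertex algebras in types $B$, $C$ and $D$ and proved the same statement in type $B$ \cite[Theorem 2.8]{BJK}. They lifted $\lfloor n/2\rfloor$ of the $n$ generators in type $C_n$ and $n-1$ of them in type $D_n$; see also \cite[Theorem 2.3]{BK} for a later account. Families of central elements of the completed double Yangians were found in \cite{JKMY,BJK,YJ}.

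In this paper, we find the center of the vacuum module for every simple $\g$, including the exceptional types, and for every level (Theorem \ref{main}). At the critical level the center consists of the traces on the Yangian, so it contains the characters of finite-dimensional modules. The problem is to find combinations of characters which are divisible by sufficiently high powers of $h$. We restrict the traces to $\U(\g)$ and show that each obstruction to divisibility can be removed, without changing the restriction, by means of derivatives of generators of smaller degree. The argument does not assume the existence of Segal--Sugawara vectors, so it also proves their existence in all types.

Next, we write down the generators in types $B$, $C$ and $D$ (Theorem \ref{explicit}). In type $C$ they are linear combinations of the series already introduced in \cite{BJK}, evaluated at suitably shifted points. In type $D$ the missing generator is a normalized difference of the two half-spin characters. In all types, we identify the center with the joint kernel of the screening operators of the theory of $q$-characters (Theorem \ref{hc}). In the last section we determine the whole center of the completed double Yangian (Theorem \ref{last}). To our knowledge, that result is new in type $A$ as well.

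Several of the ideas we use come from earlier work. The construction of central elements as traces of quantum currents is due to N. Yu. Reshetikhin and M. A. Semenov-Tian-Shansky \cite{RS} and was developed for quantum affine algebras in \cite{DE}. Its connection with $q$-characters and deformed $\Wc$-algebras is due to E. Frenkel and N. Reshetikhin \cite{FR}. The passage from transfer matrices to higher Gaudin Hamiltonians goes back to D. Talalaev \cite{T}; see \cite{MM} for classical limits of Yangian characters in the classical types. Closest to our method is the work of A. Ilin and L. Rybnikov \cite{IR}, who studied Bethe subalgebras of the Yangian by means of its two filtrations and obtained the universal Gaudin subalgebra as their limit in all types.

Let us specify the scope of the results in the exceptional types. There we construct the vacuum module and its vertex operator map, which is all that the notion of center involves, and we do not discuss the braiding. The generators are produced by a finite procedure rather than by a closed formula.

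\section{Preliminaries}

Throughout the paper, a bar denotes the classical limit, i.e. the reduction modulo $h$. We often use the following fact, which is proved by successive approximation.

\begin{lem}\label{lift}
Let $M$ be a topologically free $\CC[[h]]$-module and $Z\subseteq M$ a submodule such that $hv\in Z$ implies $v\in Z$. Let $E$ be a vector space and $E[[h]]\to Z$ a $\CC[[h]]$-linear map. If the induced map $E\to M/hM$ is injective and its image contains the image of $Z$, then $E[[h]]\to Z$ is bijective.
\end{lem}

\subsection{Affine Lie algebras}

Let $\g$ be a complex simple Lie algebra of rank $n$ with a nonzero invariant bilinear form, by which we identify $\g$ and $\g^*$. Let $x_a$ and $x_a^*$ be dual bases, let $\Omega=\sum_a x_a\ot x_a^*$, and let $2\gamma$ be the eigenvalue of $\sum_a x_ax_a^*$ in the adjoint representation. The enveloping algebra $\U_k$ of the affine Lie algebra at the level $k\in\CC$ is generated by the elements $xt^r$ subject to
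$$[xt^r,yt^s]=[x,y]t^{r+s}+kr\delta_{r+s,0}(x,y).$$
The critical level is $k=-\gamma$. Set $\widetilde{\U}_k=\varprojlim_p \U_k/\U_k\,t^p\g[t]$ and $\g_-=t^{-1}\g[t^{-1}]$.

The vacuum module $V_k\cong\U(\g_-)$ is graded by the \emph{weight}, where $xt^{-r}$ has weight $r$. It carries the derivation $D\colon xt^{-r}\mapsto rxt^{-r-1}$, and its center is $\z(V_k)=V_k^{\g[t]}$. The \emph{symbol} of an element of $V_k$ is its leading term in ${\rm S}(\g_-)$ with respect to the Poincar\'{e}--Birkhoff--Witt (PBW) filtration. Let $P_1,\ldots,P_n$ be homogeneous generators of ${\rm S}(\g)^\g$ of degrees $d_1\leqslant\ldots\leqslant d_n$. We regard them also as elements of ${\rm S}(\g t^{-1})$. We need three classical results; see \cite[Sections 3.3, 3.4 and 4.3]{F}.
\begin{enumerate}
\item[(A)] The elements $D^rP_i$ with $r\geqslant0$ are algebraically independent, and the symbol of every element of $\z(V_k)$ is a polynomial in them.
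\item[(B)] If $k\neq-\gamma$, then $\z(V_k)$ and the center of $\widetilde{\U}_k$ are both equal to $\CC$.
\item[(C)] Let $\phi_i\in\z(V_{-\gamma})$ have weight $d_i$, symbol $P_i$ and vertex operator $\sum_r\phi_{i,r}z^{-r-1}$. Then $X_{i,r}\mapsto\phi_{i,r}$ is an isomorphism from
\begin{equation}\label{Z}
\Zc=\varprojlim_q\ \CC[X_{i,r}:i=1,\ldots,n,\ r\in\ZZ]\,/\,(X_{i,r}:r\geqslant q)
\end{equation}
onto the center of $\widetilde{\U}_{-\gamma}$.
\end{enumerate}

\subsection{Yangian and its universal $R$-matrix}

Let $\Y$ be the Yangian of $\g$ \cite{D}, defined as in \cite[Section 2.1]{GRW} with $\hbar=-h$. This sign matches the conventions of \cite{BJK}. Thus $\Y$ is a graded Hopf algebra, free over $\CC[h]$, with $\Y/h\Y=\U(\g[t])$. It is generated by the primitive elements $x\in\g$ of degree $0$ and by the elements $J(x)$ of degree $1$, where $\deg h=1$ and
\begin{equation}\label{hopf}
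\Delta J(x)=J(x)\ot1+1\ot J(x)-\tfrac h2[x\ot1,\Omega],\qquad S J(x)=-J(x)-\tfrac{\gamma h}2x .
\end{equation}
The derivation $\partial$ given by $\partial x=0$ and $\partial J(x)=x$ is also a coderivation. Set $\tau_u=e^{u\partial}$, so that $S^2=\tau_{\gamma h}$.

The universal $R$-matrix $\Rc(z)\in1+h\Y^{\ot2}[[z^{-1}]]$ satisfies the Yang--Baxter equation and
\begin{gather}
\Rc(z)\,(\tau_z\ot1)\Delta(y)=(\tau_z\ot1)\Delta^{\rm op}(y)\,\Rc(z),\qquad(\tau_u\ot\tau_v)\Rc(z)=\Rc(z+u-v),\label{R1}\\
(\Delta\ot1)\Rc(z)=\Rc_{13}(z)\Rc_{23}(z),\qquad(1\ot\Delta)\Rc(z)=\Rc_{13}(z)\Rc_{12}(z).\label{R2}
\end{gather}
Its coefficient of $z^{-r}$ is homogeneous of degree $r$, and the classical limit of $h^{-1}(1-\Rc(z))$ is $\Omega/(z+t_1-t_2)$; see \cite{D,GTW} and, for the graded version, \cite{W}. By \eqref{R2} we have $\Rc^{-1}=(S\ot1)\Rc=(1\ot S^{-1})\Rc$. Hence $\Rc(z-\gamma h)^{-1}=(1\ot S)\Rc(z)$, and \eqref{R2} gives the \emph{crossing symmetry}
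\begin{equation}\label{cross}
\sum ab\ot b'a'=1,\quad\text{where}\quad\Rc(z-\gamma h)^{-1}=\sum a\ot a',\quad\Rc(z)=\sum b\ot b'.
\end{equation}

Let $\delta_m\colon\Y\to\Y^{\ot m}$ be the iterated coproduct followed by $({\rm id}-\ve)^{\ot m}$. The Drinfeld--Gavarini subalgebra
$$\Y'=\{y\in\Y:\delta_m(y)\in h^m\Y^{\ot m}\text{ for all }m\geqslant1\}$$
is a graded Hopf subalgebra of $\Y$, and $\Y'/h\Y'$ is commutative; see \cite{G}, \cite[Appendix A]{FT} and \cite{W}. It is stable under $\partial$. By \eqref{R2}, the coefficients of $\Rc(z)^{\pm1}$ lie both in $\Y'\ot\Y$ and in $\Y\ot\Y'$.

Call a family of homogeneous lifts $x_{a,r}\in\Y$ of the elements $x_at^r$, $r\geqslant0$, \emph{admissible} if $\ve(x_{a,r})=0$ and $hx_{a,r}\in\Y'$. Note that $x_{a,0}=x_a$. Order the family so that $r$ weakly increases. For a finitely supported multi-index $\mu=(\mu_{a,r})$, let $x^\mu$ be the corresponding ordered monomial and set
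$$|\mu|=\sum\mu_{a,r},\qquad w(\mu)=\sum(r+1)\mu_{a,r},\qquad b_\mu=h^{|\mu|}x^\mu .$$
The $x^\mu$ form a basis of $\Y$, and $b_\mu$ has degree $w(\mu)$. The next lemma is Gavarini's argument; cf. \cite[Theorem A.21]{FT}.

\begin{lem}\label{adm}
There is an admissible family in which all $x_{a,r}$ with $r\geqslant1$ are Lie polynomials in the elements $J(x)$. For any admissible family, the $b_\mu$ form a $\CC[h]$-basis of $\Y'$.
\end{lem}

\begin{proof}
The space $\Y\cap h^{-1}\Y'$ contains all $x$ and $J(x)$ and is closed under commutators. Since $\g t$ generates $t\g[t]$, the first claim follows. Let $y=h^jy_0\in\Y'$ be homogeneous, with $y_0\notin h\Y$. Then $\delta_{j+1}(\bar y_0)=0$, so $\bar y_0\in\U(\g[t])$ has PBW degree at most $j$. By subtracting from $y$ a combination of the elements $h^jx^\mu$ with $|\mu|\leqslant j$ we get an element of $\Y'\cap h^{j+1}\Y$ of the same degree. After finitely many such steps we get zero.
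\end{proof}

\subsection{Double Yangians in arbitrary type}

Following \cite{W}, we realize the \emph{dual Yangian} $\Y^+$ as the restricted dual of $\Y'$. It consists of the $\CC[h]$-linear maps $f\colon\Y'\to\CC[[h]]$ which, modulo any given power of $h$, vanish in all sufficiently large degrees. It is a topologically free algebra with the product $fg=(f\ot g)\Delta$, the unit $\vac=\ve$ and the derivation $\Dc f=f\circ\partial$.

By a \emph{module} $W$ we mean a finite-dimensional space with a graded homomorphism $\pi_W\colon\Y\to(\ndo W)[h]$, where $\ndo W$ has degree $0$. This is the same as a finite-dimensional module over $\Y/(h-1)$. Define series with coefficients in $\ndo W\ot\Y'$ and $\ndo W\ot\Y^+$ by
$$T_W(u)=(\pi_W\ot1)\Rc(u),\qquad T_W^+(u)\colon y\mapsto\pi_W(\tau_uy).$$
For two modules, labelled $1$ and $2$, let $R_{12}(u)$ be the image of $\Rc(u)$. It is a power series in $h/u$. The Yang--Baxter equation and \eqref{R1} give
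\begin{align}
R_{12}(u-v)T_1(u)T_2(v)&=T_2(v)T_1(u)R_{12}(u-v),\label{rtt1}\\
R_{12}(u-v)T_1^+(u)T_2^+(v)&=T_2^+(v)T_1^+(u)R_{12}(u-v).\label{rtt2}
\end{align}
These hold modulo each power of $h$ after clearing denominators, so either expansion of $R_{12}(u-v)$ may be used. Write $T_W(u)=1-hX^-(u)$ and $T^+_W(u)=1+hX^+(u)$. Fix a module $V$ on which $\g$ acts faithfully.

\begin{pro}\label{pbw}
\emph{(a)} We have $\Y^+/h\Y^+\cong\U(\g_-)$. The classical limit of $X^+(u)$ is $\sum_{a,r}\pi_W(x_a)\ot x_a^*t^{-r-1}u^r$, and that of $\Dc$ is $D$.

\emph{(b)} Fix an admissible family. Let $f\in\Y^+\setminus h\Y^+$, let $c_\mu=f(b_\mu)|_{h=0}$, and let $l$ be the largest $|\mu|$ with $c_\mu\neq0$. Then the symbol of $\bar f$ is
$$\sum_{|\mu|=l}\frac{c_\mu}{\mu!}\prod_{a,r}(x_a^*t^{-r-1})^{\mu_{a,r}}.$$
Moreover, $\bar f$ has weight $w$ if and only if $c_\mu=0$ whenever $w(\mu)\neq w$.
\end{pro}

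\begin{proof}
Let $\xi_{a,r}\in\Y^+$ be the coordinate function of $hx_{a,r}$ in the basis $b_\mu$. Then $h\xi_{a,r}$ is the restriction of the coordinate function $\eta_{a,r}$ of $x_{a,r}$ in the basis $x^\mu$ of $\Y$. The coproduct of $\U(\g[t])$ gives $\eta^\nu(x^\mu)\equiv\mu!\,\delta_{\mu\nu}$ modulo $h$. Since $\xi^\nu(b_\mu)=h^{|\mu|-|\nu|}\eta^\nu(x^\mu)$, we get
\begin{equation}\label{triang}
\xi^\nu(b_\mu)\equiv\mu!\,\delta_{\mu\nu}\pmod h\qquad\text{for }|\mu|\geqslant|\nu|.
\end{equation}
By homogeneity, $\xi^\nu(b_\mu)\equiv0$ unless $w(\mu)=w(\nu)$. There are finitely many $\mu$ with given $w(\mu)$, so the ordered monomials $\bar\xi^\nu$ form a basis of $\Y^+/h\Y^+$.

For $\mu\neq0$, the value of $X^+(u)$ on $b_\mu$ is $h^{|\mu|-1}\pi_W(\tau_ux^\mu)$. As $\pi_W$ vanishes modulo $h$ in positive degrees, $X^+(u)\equiv\sum\pi_W(x_a)\ot\xi_{a,r}u^r$. Dividing \eqref{rtt2} by $h^2$ we find
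$$[X_1^+(u),X_2^+(v)]\equiv(u-v)^{-1}[\Omega_{12},X_1^+(u)+X_2^+(v)]\pmod h.$$
For $W=V$ this says that the $\bar\xi_{a,r}$ satisfy the relations of the elements $x_a^*t^{-r-1}$. Together with $\Dc T^+_W(u)=\partial_uT^+_W(u)$, this proves (a). Part (b) now follows from \eqref{triang}.
\end{proof}

We introduce the level by twisting the multiplication of the Drinfeld double with the Hopf automorphisms $\tau_{\pm hk/2}$; cf. \cite{Kh}. That is, we equip $\Y^+\ot_{\CC[h]}\Y'$ with the associative product in which both factors are subalgebras and
\begin{equation}\label{double}
y\,f=\sum f\big(\tau_{-hk/2}S^{-1}(y_{(3)})\,\bullet\,\tau_{hk/2}(y_{(1)})\big)\,y_{(2)}\qquad\text{for }y\in\Y',\ f\in\Y^+.
\end{equation}
Here $\bullet$ marks the argument of the functional. Modulo $h(\Y^+\ot\Y)$ we can replace $y_{(2)}$ by $\ve(y_{(2)})$, omit the shifts and commute the factors in the argument of $f$. Thus $yf\equiv\ve(y)f$. Taking $y=hx_{a,r}$ we see that the product extends to $\Y^+\ot_{\CC[h]}\Y$. The $h$-adic completion of this algebra is the \emph{double Yangian} $\DY_k$ at the level $k$. It is topologically free.

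By \eqref{R1}, \eqref{R2} and \eqref{double} we have
\begin{equation}\label{rtt3}
R_{12}(u-v+hk/2)T_1(u)T_2^+(v)=T_2^+(v)T_1(u)R_{12}(u-v-hk/2),
\end{equation}
with the $R$-matrices expanded in nonnegative powers of $v$. Dividing by $h^2$ gives
$$[X_1^-(u),X_2^+(v)]\equiv\frac{[\Omega_{12},X_1^-(u)-X_2^+(v)]}{u-v}+\frac{k\,\Omega_{12}}{(u-v)^2}\pmod h.$$
Since the classical limit of $X^-(u)$ is $\sum\pi_W(x_a^*)\ot x_at^ru^{-r-1}$, we get $\DY_k/h\DY_k=\U_k$.

The \emph{vacuum module} $\Vc_k(\g)$ is the quotient of $\DY_k$ by the closed left ideal generated by $\ker\ve\subset\Y$. We identify it with $\Y^+$. Its classical limit is $V_k$.

\subsection{Types \texorpdfstring{$B$, $C$ and $D$}{B, C and D}}\label{bcd}

Let $\g_N=\on_N$ or $\spn_N$ be simple, with the form $\frac12\tr(xy)$. Upper signs refer to $\on_N$ and lower signs to $\spn_N$. Set $\kappa=N/2\mp1$, so that $\gamma=2\kappa$, and set $\sigma=1$ for $\on_N$ and $\sigma=2$ for $\spn_N$. Let ${\sf t}$ be the transposition with respect to the form on $\CC^N$, let ${\sf P}$ be the permutation operator and let ${\sf Q}={\sf P}^{{\sf t}_1}$. By \cite[Lemma 1.1]{BJK} and its proof, exactly one multiple $\overline R(u)$ of $1-h{\sf P}/u+h{\sf Q}/(u-h\kappa)$ by a series in $h/u$ with constant term $1$ satisfies $\overline R(u)\overline R(u+h\kappa)^{{\sf t}_1}=1$.

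The double Yangian of \cite{BJK} at the level $c$ is the $h$-adically complete algebra generated by the coefficients of $h^{-1}(T(u)-1)$ and $h^{-1}(1-T^+(u))$. Its defining relations, divided by the appropriate powers of $h$, are \eqref{rtt1}, \eqref{rtt2} and \eqref{rtt3} with $R_{12}=\overline R$ and $k=\sigma c$, together with
\begin{equation}\label{orth}
T(u)T(u+h\kappa)^{\sf t}=1,\qquad T^+(u)T^+(u+h\kappa)^{\sf t}=1.
\end{equation}

The vector representation $V=\CC^N$ and the half-spin representations of $\on_{2n}$ extend to $\Y$-modules on which all $J(x)$ act as zero, and the image of $\Rc(u)$ on $V\ot V$ is proportional to $\overline R(u)$; see \cite{D}, \cite[Proposition 12.1.17]{CP} and \cite[Section 3]{GRW}.

\begin{pro}\label{compare}
The assignments $T(u)\mapsto T_V(u)$ and $T^+(u)\mapsto T_V^+(u)$ identify the double Yangian and the vacuum module of \cite{BJK} at the level $c$ with $\DY_{\sigma c}$ and $\Vc_{\sigma c}(\g_N)$.
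\end{pro}

\begin{proof}
By \eqref{hopf}, the identity $\pi_V(Sy)=\pi_V(\tau_{h\kappa}y)^{\sf t}$ holds on the generators, hence on $\Y$. Therefore $T_V^+(u)$ and $T_V(u)$ satisfy \eqref{orth}. Applying $\pi_V$ to the first of these relations shows that the image of $\Rc(u)$ on $V\ot V$ is exactly $\overline R(u)$. So the assignments define a homomorphism. Modulo $h$, the generators of its source satisfy the relations of $\U_{\sigma c}$, and they are mapped to the corresponding generators of $\DY_{\sigma c}/h\DY_{\sigma c}=\U_{\sigma c}$. Hence the homomorphism is bijective modulo $h$. Its source is complete and separated and its target is topologically free, so it is bijective. The coefficients of $h^{-1}(T_V(u)-1)$ generate $\ker\ve$ as a left ideal, so the vacuum modules agree as well.
\end{proof}

\section{Center of the vacuum module}

\subsection{Central elements as traces}

The \emph{center} of $\Vc_k(\g)$ is
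$$\z(\Vc_k(\g))=\{f\in\Vc_k(\g):y\cdot f=\ve(y)f\text{ for all }y\in\Y\}.$$
In types $B$, $C$ and $D$ this is the center of the $h$-adic quantum vertex algebra; see \cite[Section 2.2]{BJK}. Remark \ref{vertex} gives the same description in all types. Write $\Vcr(\g)=\Vc_{-\gamma}(\g)$.

\begin{lem}\label{trace}
An element $f\in\Y^+$ belongs to $\z(\Vcr(\g))$ if and only if $f(xy)=f(yx)$ for all $x,y\in\Y'$. In particular, $\z(\Vcr(\g))$ is a closed $\Dc$-stable subalgebra of $\Y^+$.
\end{lem}

\begin{proof}
As $\Y\subset\Y'[h^{-1}]$, it suffices to consider invariance under $\Y'$. By \eqref{double} and $S^2=\tau_{\gamma h}$, at the critical level the element $\tau_{\gamma h/2}(y)$ maps $f$ to the functional $x\mapsto\sum f(S(y_{(2)})\,x\,y_{(1)})$. If $f$ is a trace, this is $\ve(y)f$. Conversely, if $f$ is invariant, then
$$f(xy)=\sum f\big(S(y_{(2)})\,y_{(3)}x\,y_{(1)}\big)=\sum\ve(y_{(1)})f(y_{(2)}x)=f(yx).$$
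The last claim holds because $\Delta$ is a homomorphism and $\partial$ is a derivation.
\end{proof}

Hence the coefficients of $\TT_W^+(u)=\tr T_W^+(u)$ are central for every module $W$. They commute with each other, as one sees by multiplying \eqref{rtt2} by $R_{12}(u-v)^{-1}$ and taking the trace. Let $\Ac\subset\z(\Vcr(\g))$ be the commutative algebra over $\CC$ generated by all $(h\Dc)^r\,\TT_W^+(0)$ with $r\geqslant0$.

Every $f\in\Ac$ extends to a $\CC[h]$-linear map $\Y\to\CC[h]$ of degree zero. In particular, it is $\CC$-valued on $\U(\g)$, and we can define a formal function on $\g$ by
$$\rho(f)(x)=\sum_{m\geqslant0}f(x^m)/m!\,.$$
Since $e^x$ is group-like and $\partial$ vanishes on $\U(\g)$, the map $\rho$ is an algebra homomorphism with
\begin{equation}\label{rho}
\rho(h\Dc f)=0\qquad\text{and}\qquad\rho(\TT_W^+(0))=\ch W,\quad\text{where }\ch W(x)=\tr_We^x.
\end{equation}

For nonzero $f\in\Ac$, let $h^{w(f)}$ be the highest power of $h$ dividing $f$ in $\Y^+$. Let $\sy(f)$ be the symbol of the classical limit of $h^{-w(f)}f$, and let $l(f)$ be its degree.

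\begin{lem}\label{dich}
For nonzero $f\in\Ac$, the classical limit of $h^{-w(f)}f$ has weight $w(f)$. If $\rho(f)\neq0$ and its lowest homogeneous term $P$ has degree $d$, then
$$\text{either}\quad w(f)=d\ \text{ and }\ \sy(f)=P,\qquad\text{or}\quad l(f)<w(f)<d.$$
\end{lem}

\begin{proof}
By homogeneity, $f(b_\mu)=c_\mu h^{w(\mu)}$ with $c_\mu\in\CC$. Hence $w(f)$ is the least $w(\mu)$ with $c_\mu\neq0$, and the first claim follows from Proposition \ref{pbw}(b).

Note that $|\mu|\leqslant w(\mu)$, with equality exactly when $x^\mu\in\U(\g)$. The powers $x^m$ with $m<d$ span the elements of $\U(\g)$ of PBW degree less than $d$, so $f$ vanishes on these. Thus $c_\mu=0$ if $|\mu|=w(\mu)<d$, and
$$P=\sum_{|\mu|=w(\mu)=d}\frac{c_\mu}{\mu!}\prod_a(x_a^*)^{\mu_{a,0}}.$$
In particular, $w(f)\leqslant d$. Both alternatives now follow from Proposition \ref{pbw}(b).
\end{proof}

\subsection{Structure of the center}

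The following theorem extends \cite[Theorem 2.8]{BJK} to all types.

\begin{thm}\label{main}
Let $\g$ be any complex simple Lie algebra.

\emph{(a)} There exist $f_1,\ldots,f_n\in\Ac$ with $w(f_i)=d_i$ and $\sy(f_i)=P_i$.

\emph{(b)} For any such $f_i$, set $\Phi_i=h^{-d_i}f_i$. The elements $\Dc^r\Phi_i$ commute and are algebraically independent, and
$$\z(\Vcr(\g))=\CC[\Dc^r\Phi_i:i=1,\ldots,n,\ r\geqslant0][[h]].$$
The classical limit of this algebra is the entire Feigin--Frenkel center $\z(V_{-\gamma})$.

\emph{(c)} If $k\neq-\gamma$, then $\z(\Vc_k(\g))=\CC[[h]]\vac$.
\end{thm}

\begin{proof}
(a) Let $\Ac_i$ be the set of all $f\in\Ac$ such that the lowest term of $\rho(f)$ is $P_i$. We first show that it is nonempty. The $j$-th fundamental module of the Yangian has the fundamental weight $\omega_j$ as its highest $\g$-weight, with multiplicity one \cite[Section 12.1]{CP}. So the characters of these modules generate the algebra of Weyl group invariant Laurent polynomials in $e^{\omega_1},\ldots,e^{\omega_n}$. Write the restriction of $P_i$ to the Cartan subalgebra as a polynomial in the $\omega_j$, replace each $\omega_j$ by $e^{\omega_j}-1$ and average over the Weyl group. The result is such an invariant, and its lowest term is the restriction of $P_i$. Since invariant polynomials on $\g$ are determined by their restrictions, $\Ac_i\neq\emptyset$.

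Suppose that $f_1,\ldots,f_{i-1}$ have been found. By Lemma \ref{dich}, we have $w(f)\leqslant d_i$ on $\Ac_i$. Choose $f\in\Ac_i$ with $w=w(f)$ maximal and, subject to this, with $l=l(f)$ minimal. If $w=d_i$, then $\sy(f)=P_i$ and we take $f_i=f$.

Otherwise $l<w<d_i$. The element $h^{-w}f$ is central, so its classical limit lies in $\z(V_{-\gamma})$. By (A), $\sy(f)=G(D^rP_j)$ for a polynomial $G$. The element $D^rP_j$ has degree $d_j$ and weight $d_j+r$. Hence every monomial $D^{r_1}P_{j_1}\cdots D^{r_s}P_{j_s}$ of $G$ satisfies
$$d_{j_1}+\ldots+d_{j_s}=l<d_i\qquad\text{and}\qquad r_1+\ldots+r_s=w-l>0.$$
By the first relation, only indices $j<i$ occur, so we can form
$$g=G\big((h\Dc)^rf_j\big)=h^w\,G(\Dc^r\Phi_j)\in\Ac.$$
By the second relation, each monomial contains a derivative, so $\rho(g)=0$ by \eqref{rho}. Thus $f-g\in\Ac_i$. The classical limits of $h^{-w}f$ and $h^{-w}g$ have the same symbol. Therefore either $w(f-g)>w$, or $w(f-g)=w$ and $l(f-g)<l$. Both contradict the choice of $f$.

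(b) The elements $\Dc^r\Phi_i$ are central by Lemma \ref{trace}, and they commute because $\Ac$ is commutative. Their classical limits $D^r\bar\Phi_i$ have the symbols $D^rP_i$. By (A), these limits are algebraically independent and, by induction on the PBW degree, they generate $\z(V_{-\gamma})$. The classical limit of any central element lies in $\z(V_{-\gamma})$, so Lemma \ref{lift} applies.

(c) This follows from (B) and Lemma \ref{lift}.
\end{proof}

\begin{rem}
The proof of (a) is a finite procedure, as only finitely many pairs $(w,l)$ can occur, and it uses the fundamental modules only. The only classical input to (a) and (b) is (A), which comes from the invariant theory of ${\rm S}(\g_-)$. Thus the theorem reproves the existence of a complete set of Segal--Sugawara vectors $\bar\Phi_1,\ldots,\bar\Phi_n$ for every $\g$.
\end{rem}

\subsection{Generators in types \texorpdfstring{$B$, $C$ and $D$}{B, C and D}}

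In the classical types no correction terms are needed, for the following reason.

\begin{lem}\label{J0}
Let $f$ be a $\CC$-linear combination of elements $\TT_W^+(0)$ such that all $J(x)$ act as zero on each $W$. If the lowest term $P$ of $\rho(f)$ has degree $d$, then $w(f)=d$ and $\sy(f)=P$.
\end{lem}

\begin{proof}
Use the family from Lemma \ref{adm}. All $x_{a,r}$ with $r\geqslant1$ act as zero, so $f(b_\mu)=0$ unless $|\mu|=w(\mu)$. Hence $l(f)=w(f)$, which excludes the second alternative in Lemma \ref{dich}.
\end{proof}

We return to the notation of Section \ref{bcd}. For $m\leqslant n$, let $S_{[m]}$ be the Brauer algebra symmetrizer on $V^{\ot m}$. It is the $\g_N$-invariant projection onto the traceless symmetric tensors for $\on_N$ and onto the traceless skew-symmetric tensors for $\spn_N$, and ${\sf P}_{ij}S_{[m]}=S_{[m]}{\sf P}_{ij}=\pm S_{[m]}$. The series of \cite{BJK} are $\TT_0^+(u)=\vac$ and
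$$\TT_m^+(u)=\tr S_{[m]}\,T_1^+(u_1)\cdots T_m^+(u_m),$$
where $u_j=u-(m-j)h$ for $\on_N$ and $u_j=u-(j-1)h$ for $\spn_N$. For $i=1,\ldots,n$ set
\begin{equation}\label{Psi}
\Psi_i=h^{-2i}\sum_{m=0}^i(\mp1)^m\binom{\pm N+2i-2}{i-m}\,\TT_m^+\Big(\frac{(m-1)h}2\Big).
\end{equation}
For $\g_N=\on_{2n}$, let $W_+$ and $W_-$ be the half-spin modules from Section \ref{bcd} and set
\begin{equation}\label{Pf}
\Psi^\circ=h^{-n}\big(\TT_{W_+}^+(0)-\TT_{W_-}^+(0)\big).
\end{equation}

\begin{thm}\label{explicit}
Elements \eqref{Psi} and \eqref{Pf} belong to $\Vcr(\g_N)$. For $\g_N=\on_{2n+1}$ and $\g_N=\spn_{2n}$ the center is the completed polynomial algebra
$$\z(\Vcr(\g_N))=\CC[\Dc^r\Psi_1,\ldots,\Dc^r\Psi_n:r\geqslant0][[h]],$$
and for $\g_N=\on_{2n}$ with $n\geqslant3$ it is
$$\z(\Vcr(\on_{2n}))=\CC[\Dc^r\Psi_1,\ldots,\Dc^r\Psi_{n-1},\Dc^r\Psi^\circ:r\geqslant0][[h]].$$
\end{thm}

\begin{proof}
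Let $u=(m-1)h/2$, so that $u_1+\ldots+u_m=0$, and let $\Y$ act on $V^{\ot m}$ with the $j$-th factor twisted by $\tau_{u_j}$. By the fusion relation \cite[Lemma 2.3]{BJK},
$$S_{[m]}\,T_1^+(u_1)\cdots T_m^+(u_m)=T_m^+(u_m)\cdots T_1^+(u_1)\,S_{[m]},$$
the kernel of $S_{[m]}$ is a submodule. If $L_m$ denotes the quotient, then $\TT_m^+(u)=\TT_{L_m}^+(0)$. Identify $L_m$ with the image of $S_{[m]}$. By \eqref{hopf}, $J(x)$ acts on it as
$$S_{[m]}\Big(\sum_ju_jx^{(j)}-\frac h2\sum_{i<j}[x^{(i)},\Omega_{ij}]\Big)S_{[m]},$$
where $x^{(j)}$ is $x$ acting on the $j$-th factor. The operator $S_{[m]}x^{(j)}S_{[m]}$ does not depend on $j$, and $[x^{(i)},\Omega_{ij}]$ changes sign under conjugation by ${\sf P}_{ij}$. So $J(x)$ acts as zero on $L_m$.

By Lemma \ref{J0} and Theorem \ref{main}(b), it remains to compute with characters. Let $\pm\lambda_1,\ldots,\pm\lambda_n$, together with $0$ for odd $N$, be the eigenvalues of $x\in\g_N$ on $V$. Set $\zeta_a=2\cosh\lambda_a-2=\lambda_a^2+\ldots$ and define $p_i$ by $\prod_a(1-s\zeta_a)^{\mp1}=\sum_ip_i(\zeta)s^i$. Modulo $q^{n+1}$ we have
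$$\sum_m(\pm q)^m\ch L_m=(1-q^2)\det(1-qe^x)^{\mp1}=(1-q^2)(1-q)^{\mp N}\sum_ip_i(\zeta)s^i,$$
where $s=q/(1-q)^2$. We extract $p_i(\zeta)$ as a residue, using $\frac{ds}s=\frac{1+q}{1-q}\frac{dq}q$. This shows that $p_i(\zeta)$ is the coefficient of $q^i$ in $(1-q)^{\pm N+2i-2}\sum_m(\pm q)^m\ch L_m$. In other words,
$$\rho(h^{2i}\Psi_i)=(-1)^ip_i(\zeta).$$
Up to sign, the lowest term of this function is the $i$-th complete symmetric polynomial in $\lambda_1^2,\ldots,\lambda_n^2$ for $\on_N$, and the $i$-th elementary one for $\spn_N$. Also, up to sign, $\rho(h^n\Psi^\circ)=\prod_a(e^{\lambda_a/2}-e^{-\lambda_a/2})$, whose lowest term is the Pfaffian $\lambda_1\cdots\lambda_n$. In each case the lowest terms belonging to the listed elements freely generate ${\rm S}(\g_N)^{\g_N}$, as required.
\end{proof}

The generator of degree $2i$ in \cite{BJK} involves the series $\TT_m^+$ with $m\leqslant2i$, which forces $2i\leqslant n$ in type $C$. Formula \eqref{Psi} needs only $m\leqslant i$. For example, the missing generator for $\spn_4$ is $\Psi_2=h^{-4}\big(3-2\,\TT_1^+(0)+\TT_2^+(h/2)\big)$.

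\subsection{Harish-Chandra isomorphism}

Let $\g$ be arbitrary again, with simple roots $\alpha_i$ and coroots $\alpha_i^\vee$. Set $a_{ji}=(\alpha_j^\vee,\alpha_i)$ and $\hbar_i=-h(\alpha_i,\alpha_i)/2$. Let $H_i(v)=1-h\sum_{r\geqslant0}H_{i,r}v^{-r-1}$ be the commuting Cartan currents of Drinfeld's current presentation of $\Y$. Their coefficients lie in $\Y'$ \cite[Lemma A.20]{FT}. Define $\theta_{i,r}\in\Y$ by
$$\log H_i(v)=\sum_{r\geqslant0}\theta_{i,r}\,\frac{(-\partial_v)^r}{r!}\log\frac{v+\hbar_i/2}{v-\hbar_i/2}.$$
Then $\theta_{i,r}$ is a homogeneous lift of $\alpha_i^\vee t^r$ with $\ve(\theta_{i,r})=0$ and $h\theta_{i,r}\in\Y'$. Let $\Pi$ be the polynomial algebra in the variables $y_{i,r}=\omega_it^{-r-1}$, $r\geqslant0$. The \emph{Harish-Chandra map} is
$$\chi\colon\Y^+\to\Pi[[h]],\qquad\chi(f)=f\Big(\exp\sum_{i,r}h\,\theta_{i,r}\,y_{i,r}\Big).$$

Set $y_i(u)=\sum_ry_{i,r}u^r$, $\Lambda_i(u)=e^{hy_i(u)}$ and
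$$A_i(u)=\Lambda_i(u+\hbar_i/2)\,\Lambda_i(u-\hbar_i/2)\prod_{j\neq i}\prod_{s=1}^{-a_{ji}}\Lambda_j\big(u+(a_{ji}+2s-1)\hbar_j/2\big)^{-1}.$$
On a module $W$, the joint eigenvalues of the $H_i(v)$ are finite products of the form $\prod_{a\in\CC h}\big(\frac{v-a+\hbar_i/2}{v-a-\hbar_i/2}\big)^{m_{i,a}}$ with $m_{i,a}\in\ZZ$. The \emph{$q$-character} of $W$ is the sum of the corresponding monomials $\prod_{i,a}\Lambda_i(a)^{m_{i,a}}$, with multiplicities. We use two known properties; see \cite{Kn,FR,FM}, and \cite{GT} for the passage between Yangians and quantum loop algebras.
\begin{enumerate}
\item[(Q1)] The $q$-character is multiplicative on tensor products.
\item[(Q2)] For each $i$, it is a polynomial in the elements $\Lambda_j(a)^{\pm1}$ with $j\neq i$ and the elements $\Lambda_i(a)\big(1+A_i(a+\hbar_i/2)^{-1}\big)$.
\end{enumerate}

Define $s_i(u)\in\Pi[[u,h]]$ by
$$s_i(0)=1,\qquad\partial_u\log s_i(u)=\frac{\partial_u}{2\sinh(\hbar_i\partial_u/2)}\log A_i(u),$$
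so that $s_i(u+\hbar_i/2)=A_i(u)s_i(u-\hbar_i/2)$. The $h$-adic form of the \emph{screening operator} of \cite{FR} is the $\CC[[h]]$-linear derivation $\Theta_i$ of $\Pi[[h]]$ with $\Theta_i\,y_j(u)=\delta_{ij}s_i(u)$. Set $\Wc_h=\bigcap_i\ker\Theta_i$. We have $\bar s_i(u)=\exp\big(-\sum_{r\geqslant1}\alpha_i^\vee t^{-r}u^r/r\big)$, so the $\bar\Theta_i$ are the classical screening operators. Their joint kernel $\Wc_0\subset\Pi$ is the classical $\Wc$-algebra of the Langlands dual Lie algebra. It is a polynomial algebra with generators of weights $d_i+r$, where $i=1,\ldots,n$ and $r\geqslant0$; see \cite[Chapter 8]{F}.

\begin{thm}\label{hc}
The map $\chi$ restricts to an algebra isomorphism $\z(\Vcr(\g))\to\Wc_h$.
\end{thm}

\begin{proof}
The eigenvalues of $\theta_{i,r}$ on $W$ are the sums $\sum_am_{i,a}a^r$, so $\chi(\TT_W^+(0))$ is the $q$-character of $W$. Next,
$$\Theta_i\Big(\Lambda_i(a)\big(1+A_i(a+\hbar_i/2)^{-1}\big)\Big)=h\Lambda_i(a)\big(s_i(a)-A_i(a+\hbar_i/2)^{-1}s_i(a+\hbar_i)\big)=0.$$
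Apply (Q1) and (Q2) to modules twisted by $\tau_{u_j}$ with $u_j\in\CC h$. We get
$$\chi\big(\TT_{W_1}^+(u_1)\cdots\TT_{W_m}^+(u_m)\big)=\prod_j\chi\big(\TT_{W_j}^+(u_j)\big),\qquad\Theta_i\,\chi\big(\TT_{W_1}^+(u_1)\big)=0.$$
A power series in $h,u_1,\ldots,u_m$ which vanishes for all $u_j\in\CC h$ is zero, so these identities hold for formal $u_j$. Hence $\chi$ is a homomorphism $\Ac\to\Wc_h$. By Theorem \ref{main} and $\CC[[h]]$-linearity, it is a homomorphism $\z(\Vcr(\g))\to\Wc_h$. Its classical limit is a map $\bar\chi\colon\z(V_{-\gamma})\to\Wc_0$ which preserves weights.

Take the basis $x_a$ to consist of the $\alpha_i^\vee$ and of root vectors, and take an admissible family containing the $\theta_{i,r}$. By Proposition \ref{pbw}(b), if $\bar f$ has PBW degree $l$, then the component of degree $l$ of $\bar\chi(\bar f)$ is the symbol of $\bar f$ with all root vectors set to zero. The $D^rP_i$ remain algebraically independent under this substitution. Indeed, their Jacobian matrix with respect to the $y_{j,s}$ is block triangular, and its diagonal blocks are nonzero multiples of the nonsingular matrix $(\partial P_i/\partial y_{j,0})$. So $\bar\chi$ is injective by (A). The weight components of $\z(V_{-\gamma})$ and $\Wc_0$ have equal finite dimensions, so $\bar\chi$ is bijective. Now apply Lemma \ref{lift} to $\Wc_h\subset\Pi[[h]]$.
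\end{proof}

\section{Center of the completed double Yangian}

Write $T_V(u)=1+h\sum_{r\geqslant1}t^{(r)}u^{-r}$. For $p\geqslant1$, let $I_p$ be the left ideal of $\Y$ generated by the matrix entries of all $t^{(r)}$ with $r>p$. The \emph{completed double Yangian} is
$$\DYt_k=\varprojlim_{m,p}\Mc_{m,p},\qquad\text{where}\quad\Mc_{m,p}=\DY_k/(\DY_kI_p+h^m\DY_k).$$
For $\g=\g_N$ and $V=\CC^N$ this is the completion of \cite[Section 3]{BJK}. The individual quotients need not be flat deformations, so we first show that the limit is one.

Suitable constant multiples of $\tr(\pi_V(x_a)t^{(r+1)})$ form an admissible family $x_{a,r}$, which we use from now on. Let $K_p$ be the $\CC[h]$-span of the ordered monomials $x^\mu$ which contain a factor $x_{a,r}$ with $r\geqslant p$. By our choice of order, $K_p\subseteq I_p$.

\begin{lem}\label{ideals}
Let $m\geqslant0$ and $p\geqslant1$.

\emph{(a)} The ideal $I_p$ is two-sided in $\Y$.

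\emph{(b)} If $y\in\Y$ is homogeneous of degree at least $(m+1)p$ and $h^2y\in\Y'$, then $y\in K_p+h^m\Y$.

\emph{(c)} There is $q$ such that $I_q\subseteq K_p+h^m\Y$.

\emph{(d)} Every vector of $\Mc_{m,p}$ is annihilated by some $I_q$.
\end{lem}

\begin{proof}
(a) Write \eqref{rtt1} as $T_1(u)T_2(v)=R_{12}(u-v)^{-1}T_2(v)T_1(u)R_{12}(u-v)$ and expand in nonnegative powers of $u$. For $r>p$ and $s\geqslant1$, the coefficient of $u^{-r}v^{-s}$ on the right has entries in $h^2I_p$. So the entries of $t_1^{(r)}t_2^{(s)}$ lie in $I_p$. The entries of the $t^{(s)}$ generate $\Y$, and the claim follows.

(b) By Lemma \ref{adm}, $y$ is a combination of elements $h^jx^\mu$ with $|\mu|\leqslant j+2$. If $j<m$ and $x^\mu\notin K_p$, then such an element has degree at most $j+(j+2)(p-1)<(m+1)p$.

(c) We use induction on $m$, the case $m=0$ being trivial. Choose $p_1\geqslant p$ with $I_{p_1}\subseteq K_p+h^{m-1}\Y$, and set $p_2=(m+1)p_1$ and $q=(m+1)p_2$. By (b), $I_q\subseteq\Y K_{p_2}+h^m\Y$. The left ideal $\Y K_{p_2}$ is spanned by products $y_1y_2$, where $y_1$ is an ordered monomial in the $x_{a,r}$ with $r<p_2$ and $y_2$ is a nonempty word in the $x_{a,r}$ with $r\geqslant p_2$. For $r,s\geqslant p_2$ we have
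$$[x_{a,r},x_{b,s}]=\sum_c([x_a,x_b],x_c^*)\,x_{c,r+s}+hy,$$
where $y$ has degree $r+s-1\geqslant p_2$, and $h^2y\in\Y'$ because $[\Y',\Y']\subseteq h\Y'$. By (b), $y\in I_{p_1}+h^m\Y$. Reordering $y_2$ and using (a), we obtain
$$y_1y_2\in K_{p_2}+hI_{p_1}+h^m\Y\subseteq K_p+h^m\Y.$$

(d) By (a), the claim holds for the image of $\Y$. Suppose that $I_q\xi=0$ for some $\xi\in\Mc_{m,p}$. By \eqref{rtt3},
$$hT_1(u)X_2^+(v)=R_{12}(u-v+hk/2)^{-1}T_2^+(v)T_1(u)R_{12}(u-v-hk/2)-T_1(u).$$
Modulo $h^{m+2}$ and $v^{s+1}$, the $R$-matrices are polynomials in $u^{-1}$. Hence, for fixed $s$ and large $r$, the coefficient of $u^{-r}v^s$ on the right has entries in $h^2(\DY_kI_q+h^m\DY_k)$. So the claim passes from $\xi$ to its images under the coefficients of $X^+(v)$. These coefficients generate $\Y^+$ modulo $h^m$.
\end{proof}

By (d), $\DYt_k$ is an algebra, and it acts faithfully on the direct sum of all $\Mc_{m,p}$. By (c), it is also the inverse limit of the quotients $\DY_k/(\Y^+K_p+h^m\DY_k)$. Each of these is free over $\CC[h]/(h^m)$, with the basis of all $\xi^\nu x^\mu$ such that $x^\mu\notin K_p$. Therefore
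\begin{equation}\label{flat}
\DYt_k\ \text{ is topologically free}\qquad\text{and}\qquad\DYt_k/h\DYt_k=\widetilde{\U}_k.
\end{equation}
Moreover, by (b) and (d), for any module $W$ the entries of $T_W(z)^{\pm1}$ map $\Mc_{m,p}$ to $\Mc_{m,p}[z^{-1}]$. So all products of series below are defined as operators on $\Mc_{m,p}((z))$.

\begin{pro}\label{field}
There is a $\CC[[h]]$-linear map $Y(\cdot,z)\colon\Vc_k(\g)\to\DYt_k[[z^{\pm1}]]$ such that $Y(\vac,z)=1$ and, for all $W$ and $f$,
\begin{equation}\label{Y}
Y\big(T_W^+(u)f,z\big)=T_W^+(z+u)\,Y(f,z)\,T_W(z+u+hk/2)^{-1}.
\end{equation}
The image of $Y(f,z)$ in each $\Mc_{m,p}[[z^{\pm1}]]$ lies in $\Mc_{m,p}((z))$, and the classical limit of $Y(f,z)$ is the vertex operator of $\bar f\in V_k$.
\end{pro}

\begin{proof}
Write $\Rc(z+hk/2)^{-1}=\sum_{\mu,s}r_{\mu,s}\ot x^\mu z^{-s}$. The element $r_{\mu,s}$ lies in $\Y'\cap h^{|\mu|}\Y$ and is homogeneous of degree $s-\deg x^\mu$. Set
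$$Y(f,z)=\sum_{\mu,s}z^{-s}\,e^{z\Dc}\big(f(\bullet\,r_{\mu,s})\big)\,x^\mu.$$
Modulo $h^m$, the functional $f$ vanishes in all degrees greater than some $e$. So only the terms with $|\mu|\leqslant e$, $s\leqslant e+\deg x^\mu$ and $x^\mu\notin K_p$ survive in $\Mc_{m,p}$, and there are finitely many of them. Formula \eqref{Y} follows from $(\Delta\ot1)\Rc^{-1}=\Rc_{23}^{-1}\Rc_{13}^{-1}$ and \eqref{R1}. It implies
$$Y(X^+(u)f,z)\equiv X^+(z+u)Y(f,z)+Y(f,z)X^-(z+u)\pmod h,$$
which is the recursion defining the normally ordered products of currents.
\end{proof}

\begin{rem}\label{vertex}
For operators on $\Vc_k(\g)$, iterating \eqref{Y} gives the formula for the vertex operator map in \cite{EK,BJK}. If $v\in\z(\Vc_k(\g))$, then $Y(f,z)v=(e^{z\Dc}f)v$ has no negative powers of $z$, and its constant term is the product $fv$ in $\Y^+$. Conversely, if $T_V^+(z)T_V(z+hk/2)^{-1}v$ has no negative powers of $z$, then neither has $T_V(z+hk/2)^{-1}v$, so $T_V(z)v=v$. Thus, in every type, $\z(\Vc_k(\g))$ and its product are the center and the product in the sense of vertex algebra theory.
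\end{rem}

The next lemma is proved by the argument of \cite{RS}; cf. \cite[Theorem 3.1]{BJK}.

\begin{lem}\label{central}
Let $k=-\gamma$. For every $f\in\Ac$, the coefficients of $Y(f,z)$ are central in $\DYt_k$.
\end{lem}

\begin{proof}
Let the label $0$ refer to $V$ and the label $1$ to a module $W$. Set $L_1(z)=T_1^+(z)T_1(z-\gamma h/2)^{-1}$ and $\TT_W(z)=\tr L_1(z)$. Relations \eqref{rtt1}, \eqref{rtt2} and \eqref{rtt3} give
\begin{align*}
T_0(v)L_1(z)&=R_{01}(v-z-\gamma h/2)^{-1}\,L_1(z)\,R_{01}(v-z+\gamma h/2)\,T_0(v),\\
T_0^+(v)L_1(z)&=R_{10}(z-v)\,L_1(z)\,R_{10}(z-v-\gamma h)^{-1}\,T_0^+(v).
\end{align*}
The first identity is expanded in powers of $v^{-1}$ and the second in powers of $v$. Take the trace over $W$. In both identities the $R$-matrices cancel, by the cyclic property of the trace and \eqref{cross}. So $\TT_W(z)$ commutes with $T_0(v)$ and $T_0^+(v)$. Since $\DYt_k$ is torsion-free, the coefficients of $\TT_W(z)$ are central.

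If $Y(f,z)$ has central coefficients, then \eqref{Y} gives $Y(\TT_W^+(u)f,z)=\TT_W(z+u)Y(f,z)$, which again has central coefficients. The lemma follows by induction on the number of factors.
\end{proof}

Let $\Phi_1,\ldots,\Phi_n$ be as in Theorem \ref{main}; in types $B$, $C$ and $D$ one can take the generators from Theorem \ref{explicit}. Write $Y(\Phi_i,z)=\sum_{r\in\ZZ}\Phi_{i,r}z^{-r-1}$, and recall the algebra $\Zc$ from \eqref{Z}.

\begin{thm}\label{last}
For any complex simple Lie algebra $\g$, the assignments $X_{i,r}\mapsto\Phi_{i,r}$ define an isomorphism from $\Zc[[h]]$ onto the center of $\DYt_{-\gamma}$. If $k\neq-\gamma$, then the center of $\DYt_k$ is $\CC[[h]]$.
\end{thm}

\begin{proof}
Since $h^{d_i}\Phi_i\in\Ac$, the elements $\Phi_{i,r}$ are central by Lemma \ref{central} and \eqref{flat}. By Proposition \ref{field}, for large $r$ they lie in the kernel of $\DYt_{-\gamma}\to\Mc_{m,p}$, which is a left ideal. Hence the assignments define a homomorphism from $\Zc[[h]]$ to the center. By Proposition \ref{field} and (C), its classical limit is an isomorphism from $\Zc$ onto the center of $\widetilde{\U}_{-\gamma}$. By \eqref{flat}, the classical limit of any central element is central in $\widetilde{\U}_{-\gamma}$, so Lemma \ref{lift} gives the first statement. The second follows in the same way from (B).
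\end{proof}

\end{document}
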